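\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Clique immersions and independence number:\\ below the factor two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustamante, Quiroz, Stein and Zamora conjectured that $K_{\lceil n/\alpha\rceil}$ can be immersed in every graph with $n$ vertices and independence number $\alpha$. For $\alpha\ge 3$ they found an immersed clique of order roughly $\frac{n}{2.25\alpha}$.

The conjecture has recently been proved for $\alpha=2$. For larger $\alpha$ the strongest bound so far is due to Bustamante, who obtained order about $\frac{n}{2\alpha-2}$.

We lower the leading coefficient from $2$ to $1.6$. For $\alpha\ge 3$, we find an immersion of a clique on $\bigl\lfloor\frac{n}{1.6\alpha-f(\alpha)}\bigr\rfloor-20$ vertices, where $f(3)=1$ and $f(\alpha)=0.6$ for $\alpha\ge 4$.
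\end{abstract}

\section{Introduction}

Hadwiger~\cite{H43} conjectured that every graph $G$ has a clique minor of order $\chi(G)$. Since $\chi(G)\ge n/\alpha(G)$ for an $n$-vertex graph with independence number $\alpha(G)$, this suggests looking for clique minors of order close to $n/\alpha(G)$. Duchet and Meyniel~\cite{DM82} found one of order at least $n/(2\alpha(G)-1)$, and Balogh and Kostochka~\cite{BK11}, following earlier improvements, reached $n/(c\,\alpha(G))$ for a constant $c<1.95$. A recent preprint~\cite{OAI26} announces counterexamples to Hadwiger's conjecture with independence number at most $2$.

We study the corresponding question for immersions. All our graphs are finite and simple. An \emph{immersion} of $K_t$ in $G$ consists of
\begin{enumerate}[(I)]
\item $t$ distinct vertices of $G$, the \emph{branch vertices}, and
\item one path of $G$ joining each pair of branch vertices, where no two of these paths share an edge.
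\end{enumerate}
The immersion is \emph{strong} if no path has a branch vertex in its interior. It is \emph{odd} if all the paths have odd length, and it is a \emph{$k$-immersion} if all of them have length at most~$k$. The following conjecture was posed by Abu-Khzam and Langston, and earlier, for strong immersions, by Lescure and Meyniel.

\begin{conjecture}[\cite{AKL03,LM89}]\label{conj:chi}
Every graph $G$ contains an immersion of $K_{\chi(G)}$.
\end{conjecture}

DeVos et al.~\cite{Detal14} gave the first linear bound towards Conjecture~\ref{conj:chi}. It was improved by Dvo\v{r}\'ak and Yepremyan~\cite{DY18}, and then by Gauthier, Le and Wollan~\cite{GLW19}, who obtained an immersed clique of order about $\chi(G)/3.54$. Bustamante, Quiroz, Stein and Zamora singled out the following consequence of Conjecture~\ref{conj:chi}. Disjoint unions of equal cliques show that it would be tight.

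\begin{conjecture}[\cite{BQSZ22}]\label{conj:alpha}
Every graph $G$ on $n$ vertices contains an immersion of $K_{\lceil n/\alpha(G)\rceil}$.
\end{conjecture}

The case $\alpha(G)=2$ had been conjectured by Vergara~\cite{V17}, who proved it with $n/3$ in place of $n/2$. Gauthier, Le and Wollan~\cite{GLW19} raised this to $2\lfloor n/5\rfloor$. The case has now been settled by Dahlke, and for strong immersions by Deng and Wu.

\begin{theorem}[Dahlke~\cite{D26}, Deng and Wu~\cite{DW26}]\label{thm:two}
Every graph $G$ with $\alpha(G)\le 2$ contains an immersion of $K_{\chi(G)}$.
\end{theorem}

For $\alpha=\alpha(G)\ge 3$, the main theorem of~\cite{BQSZ22} gives an immersed clique of order $\bigl\lfloor \frac{n}{2.25\alpha-O(\log\alpha)}\bigr\rfloor-1$. Bustamante recently reduced the coefficient $2.25$ to $2$.

\begin{theorem}[Bustamante~\cite{B26}]\label{thm:bus}
Every $n$-vertex graph with at least one edge and with independence number $\alpha\ge 2$ contains a strong odd $(2\alpha-1)$-immersion of a clique on $\bigl\lceil\frac{n+\alpha-1}{2\alpha-3/2}\bigr\rceil$ vertices.
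\end{theorem}

He also observes that if oddness is not required, then the theorem of Deng and Wu lowers the denominator to $2\alpha-2$. To our knowledge this is the best bound on Conjecture~\ref{conj:alpha} for $\alpha\ge3$, and no leading coefficient smaller than $2$ has been obtained before. Our main result is the following.

\begin{theorem}\label{thm:main}
Every graph with $n$ vertices and independence number $\alpha\ge 3$ contains an immersion of a clique on at least
\[
\Bigl\lfloor \frac{n}{1.6\alpha-f(\alpha)}\Bigr\rfloor-20
\]
vertices, where $f(3)=1$ and $f(\alpha)=0.6$ for $\alpha\ge 4$.
\end{theorem}

We have $1.6\alpha-f(\alpha)<2\alpha-2$ for every $\alpha\ge 3$, and Theorem~\ref{thm:main} improves on the earlier bounds for all these $\alpha$ as soon as $n/\alpha$ exceeds an absolute constant. We have not tried to optimise the additive term. The proof also controls the lengths of the paths, which is relevant to Churchley's odd version of Conjecture~\ref{conj:chi}~\cite{C17}.

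\begin{remark}\label{rem:odd}
For every $\alpha\ge 3$, the proof gives an odd $(2\alpha+1)$-immersion of a clique on at least $\bigl\lfloor\frac{n}{1.6\alpha-0.6}\bigr\rfloor-20$ vertices.
\end{remark}

Our paths may pass through branch vertices. So the problem posed in~\cite{B26} of going below the coefficient $2$ with \emph{strong} odd immersions remains open, as does Conjecture~\ref{conj:alpha}.

We build on the method of~\cite{BQSZ22}, in the simplified form given in~\cite{B26}. There one deletes a maximum independent set $I$, finds an immersion with $m$ branch vertices in what remains, and uses Menger's theorem to join a vertex of $I$ to all of them through edges meeting $I$. In~\cite{B26} this is done by making every split of $I$ into two parts have about $m$ vertices adjacent to both parts, which leads to the coefficient $2$. We ask for only about $3m/5$ such vertices. By considering partitions of $I$ into any number of parts, we show that a well-chosen vertex of $I$ still reaches $4m/5$ branch vertices. The missing paths are routed through a further independent set, and one such set can serve three new branch vertices at once. Thus four independent sets yield three branch vertices. (The idea of gaining several branch vertices in one step appears, for $\alpha=2$, in the five-cycle argument of~\cite{GLW19}.)

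Section~\ref{sec:cuts} contains the routing lemmas. In Section~\ref{sec:proof} we combine them to prove Theorem~\ref{thm:main} and Remark~\ref{rem:odd}.

\section{Independent sets and their cuts}\label{sec:cuts}

Throughout this section, $H$ is a graph, $I$ is a maximal independent set of $H$, and $O=V(H)\setminus I$. In particular, every vertex of $O$ has a neighbour in $I$.

\subsection{Crossing vertices and connectors}

For $J\subseteq I$, let $N(J)$ be the set of vertices with a neighbour in $J$, and put
\[
C(J)=N(J)\cap N(I\setminus J)\qquad\text{and}\qquad P(J)=N(J)\setminus C(J).
\]
Then $O$ is the disjoint union of $P(J)$, $C(J)$ and $P(I\setminus J)$. The parts of a partition are always nonempty. A vertex of $O$ \emph{crosses} a partition of $I$ if it has neighbours in at least two parts.

A path is \emph{alternating} if each of its edges has an end in $I$. An alternating path from $I$ to $O$ has odd length, at most $2|I|-1$. An alternating path with both ends in $O$ has even length, at most $2|I|$.

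For $I'\subseteq I$ and $O'\subseteq O$, let $L(I',O')$ be the graph on $O'$ in which two vertices are adjacent if they have a common neighbour in $I'$. A path of $L(I',O')$ can be \emph{lifted} to an alternating path of $H[I'\cup O']$ with the same ends: insert a common neighbour between any two consecutive vertices, and shorten the resulting walk to a path. Each edge of the lift has an end on the original path. Hence vertex-disjoint paths have edge-disjoint lifts.

We use Menger's theorem~\cite{M27} in the following form. For any two vertex sets $X$ and $Y$, the maximum number of vertex-disjoint $X$--$Y$ paths equals the minimum size of an \emph{$X$--$Y$ separator}, that is, of a set meeting all $X$--$Y$ paths. Here $X$ and $Y$ may intersect, and a path may consist of one vertex.

A set $T\subseteq O$ is a \emph{connector} for $I$ if any two vertices of $I$ are joined by an alternating path in $H[I\cup T]$. Frank, Kir\'aly and Kriesell proved the following. If, for all $r$, every partition of the vertex set of a hypergraph into $r$ parts has at least $(r-1)k$ hyperedges meeting two or more parts, then the hypergraph has $k$ edge-disjoint connected spanning subhypergraphs. Parallel hyperedges are allowed. For the hypergraph on $I$ with hyperedges $N(v)\cap I$, $v\in O$, this reads as follows.

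\begin{theorem}[Frank, Kir\'aly and Kriesell~\cite{FKK03}]\label{thm:fkk}
If for every $r$, each partition of $I$ into $r$ parts is crossed by at least $(r-1)k$ vertices, then $O$ contains $k$ disjoint connectors for $I$.
\end{theorem}

\subsection{Reaching most of the branch vertices}

In this subsection we fix a set $M\subseteq O$ of size $m\ge 1$, which will be the current set of branch vertices. We call $Y\subseteq M$ \emph{sufficient} for $a\in I$ if
\begin{equation}\label{eq:suff}
|C(J)|+|(M\setminus Y)\cap P(J)|\ \ge\ m-|Y|\qquad\text{for all $J$ with } a\in J\subseteq I.
\end{equation}
For $J=I$ this always holds, with equality. We first show that $a$ can be joined to all of $M$ except a sufficient set, while many edges at $a$, chosen in advance, stay unused. The first half of the proof is essentially the routing lemma of~\cite{B26}. The second half is the usual way of splicing two linkages at a minimum separator (compare~\cite{P69}).

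\begin{lemma}\label{lem:fan}
Let $a\in I$ have degree at least $m+k$. Then there is a set $A\subseteq N(a)$ with $|A|\ge k$ and the following property. For every $Y\subseteq M$ that is sufficient for $a$, there are edge-disjoint alternating paths from $a$, one to each vertex of $M\setminus Y$, none of which uses an edge between $a$ and $A$.
\end{lemma}

\begin{proof}
Put $L=L(I\setminus\{a\},O)$. By Menger's theorem, $L$ has a family $\mathcal P$ of disjoint $N(a)$--$M$ paths and an $N(a)$--$M$ separator $S$ with $|S|=|\mathcal P|\le m$. Each path of $\mathcal P$ contains exactly one vertex of $S$, and each vertex of $S$ lies on such a path. Let $A$ consist of the vertices of $N(a)$ that are not the first vertex of a path of $\mathcal P$. Then $|A|\ge k$.

Let $Y$ be sufficient for $a$, and let $S'$ be any $N(a)$--$(M\setminus Y)$ separator in $L$. Let $R$ be the set of vertices that can be reached from $N(a)\setminus S'$ in $L-S'$. Let $J$ consist of $a$ and of all vertices of $I$ with a neighbour in $R$. Then $N(J)\setminus S'\subseteq R$, while $R$ is disjoint from both $M\setminus Y$ and $N(I\setminus J)$. So $S'$ contains $C(J)$ and $(M\setminus Y)\cap P(J)$, and~\eqref{eq:suff} gives $|S'|\ge m-|Y|$. By Menger's theorem, $L$ has a family $\mathcal Q$ of disjoint paths starting in $N(a)$, one ending at each vertex of $M\setminus Y$.

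Every $Q\in\mathcal Q$ meets $S$. Let $s$ be its last vertex in $S$, and replace the part of $Q$ up to $s$ by the part up to $s$ of the path of $\mathcal P$ through $s$. In $L-S$, the vertices that now precede $s$ can be reached from $N(a)$, and those that follow $s$ can reach $M$. No vertex has both properties, so we again obtain disjoint paths. They all start in $N(a)\setminus A$. Lift them, and extend each lift by the edge from $a$ to its first vertex. Since the lifts avoid $a$, the resulting paths are as required.
\end{proof}

Next we choose $a$ so that it has many small sufficient sets. We will assume that an integer $k$ satisfies one of the following two conditions.
\begin{enumerate}[(P1)]
\item $k\ge 3m/5$, and for every $r$, each partition of $I$ into $r$ parts is crossed by at least $(r-1)k$ vertices.
\item $k\ge 4m/5$, and each partition of $I$ into two parts is crossed by at least $k$ vertices.
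\end{enumerate}

\begin{lemma}\label{lem:root}
Suppose that \textup{(P1)} or \textup{(P2)} holds.
\begin{enumerate}[(a)]
\item If $k\ge m$, then the empty set is sufficient for every $a\in I$.
\item If $k<m$, then there are $a\in I$ and $B\subseteq M$ with $|B|\ge k$ such that every $Y\subseteq B$ with $|Y|\ge m/5$ is sufficient for $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under either condition, $|C(J)|\ge k$ whenever $\varnothing\ne J\subsetneq I$. This proves (a). It also proves (b) under (P2), with any $a$ and with $B=M$. So assume (P1) and $k<m$. For $J\subseteq I$ put
\[
c(J)=|C(J)|+|M\cap P(J)|.
\]
We claim that there is a vertex $a\in I$ such that
\begin{equation}\label{eq:root}
c(J)\ge 4m/5\qquad\text{for all $J$ with } a\in J\subseteq I.
\end{equation}

Take a new point $z$. For $v\in O$, let $e_v$ be the set $N(v)\cap I$, together with $z$ if $v\in M$. Then $c(J)$ is the number of hyperedges $e_v$ that meet both $J$ and $(I\cup\{z\})\setminus J$. The cut function of a hypergraph is symmetric and submodular, and therefore
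\begin{equation}\label{eq:posi}
c(J\setminus J')+c(J'\setminus J)\le c(J)+c(J')\qquad\text{for all }J,J'\subseteq I.
\end{equation}
If no vertex satisfies~\eqref{eq:root}, then $I$ is covered by nonempty sets $J_1,\dots,J_r$ with $c(J_i)<4m/5$. Choose them with $\sum_i|J_i|$ minimum. If two of them intersected, then by~\eqref{eq:posi} we could replace one of the two by its difference with the other (discarding this difference if it is empty), which would decrease the sum. So $J_1,\dots,J_r$ is a partition of $I$, and $r\ge 2$ because $c(I)=m$.

Let $x\ge 3(r-1)m/5$ be the number of vertices crossing this partition. Each of them contributes at least $2$ to $\sum_i c(J_i)$, and each remaining vertex of $M$ contributes $1$. Hence
\[
\frac{4rm}{5}\ >\ \sum_{i=1}^r c(J_i)\ \ge\ \max\{m+x,\,2x\}.
\]
But $m+x\ge 8m/5$ if $r=2$, and $2x\ge 6(r-1)m/5\ge 4rm/5$ if $r\ge 3$. This contradiction proves the claim. Fix $a$ as in~\eqref{eq:root}.

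Let $\mathcal J$ be the family of all $J$ with $a\in J\subsetneq I$, $c(J)<m$ and $|C(J)|<4m/5$. We show that
\begin{equation}\label{eq:chain}
\text{$\mathcal J$ is totally ordered by inclusion.}
\end{equation}
Suppose that $J,J'\in\mathcal J$ are incomparable. Consider the partition of $I$ formed by $J\cap J'$, $J\setminus J'$, $J'\setminus J$ and, if it is nonempty, $I\setminus(J\cup J')$. Every vertex crossing it lies in $C(J)\cup C(J')$, so fewer than $8m/5<3k$ vertices cross it. By (P1) it has only three parts. Thus $I\setminus J$ and $I\setminus J'$ are two of its parts. The inequalities $c(J)<m$ and $c(J')<m$ can be rewritten as
\[
|C(J)\setminus M|<|M\cap P(I\setminus J)|\qquad\text{and}\qquad |C(J')\setminus M|<|M\cap P(I\setminus J')|.
\]
The two sets on the right-hand sides are disjoint, and their vertices do not cross the partition. So there are fewer crossing vertices outside $M$ than non-crossing vertices inside $M$. In total, then, fewer than $m<2k$ vertices cross the partition. This contradicts (P1) and proves~\eqref{eq:chain}.

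If $\mathcal J$ is empty, put $B=M$. Otherwise let $J^*$ be the largest member of $\mathcal J$ and put $B=M\setminus P(J^*)$. In this case $c(J^*)<m$ gives $|B|>|C(J^*)|\ge k$. In both cases $|B|\ge k$, and $B$ is disjoint from $P(J)$ for every $J\in\mathcal J$.

Finally, let $Y\subseteq B$ with $|Y|\ge m/5$, and let $a\in J\subsetneq I$. The left-hand side of~\eqref{eq:suff} equals $c(J)-|Y\cap P(J)|$, and it is at least $|C(J)|$. So~\eqref{eq:suff} holds if $c(J)\ge m$ or if $|C(J)|\ge 4m/5$. Otherwise $J\in\mathcal J$. Then the left-hand side equals $c(J)$, which by~\eqref{eq:root} is at least $4m/5\ge m-|Y|$.
\end{proof}

\subsection{Sharing one independent set}

We now show that an independent set with many connectors can supply the missing paths for several vertices at once. Each of these vertices should receive its share of the connectors, and also its share of the possible end vertices, which may themselves lie in connectors. We arrange this by a standard rounding argument in the style of Beck and Fiala~\cite{BF81}.

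A \emph{fractional assignment} of a finite set $\mathcal U$ of items to $\{1,\dots,j\}$ is a family of reals $x_{U,i}\ge 0$ with $\sum_{i=1}^j x_{U,i}=1$ for each $U\in\mathcal U$. The item $U$ is \emph{given to $i$} if $x_{U,i}=1$. It is \emph{divided} if it is given to no $i$.

\begin{lemma}\label{lem:round}
For every fractional assignment and any $q$ linear functions of the variables $x_{U,i}$, there is a fractional assignment with at most $q$ divided items on which these functions take the same values.
\end{lemma}

\begin{proof}
Among the assignments with the prescribed values, take one with the fewest nonzero variables. Suppose it has $q+1$ divided items. For each of them, choose two of its positive variables, and consider the vector that raises one and lowers the other by the same amount. These $q+1$ vectors are linearly independent, so all $q$ functions vanish on some nonzero combination of them. Moving in this direction until a variable becomes zero contradicts our choice.
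\end{proof}

\begin{lemma}\label{lem:share}
Let $j,k$ be positive integers with $h:=\lceil k/j\rceil-3j-1\ge 1$, and suppose that $O$ contains $k$ disjoint connectors for $I$. For each $i$ in an index set of size at most $j$, let $a_i\in O$, and let $A_i,B_i\subseteq O\setminus\{a_i\}$ each have size at least $k$. Then there are pairwise edge-disjoint alternating paths, $h$ for each $i$, such that the paths for $i$ avoid $a_i$, start at distinct vertices of $A_i$, and end at distinct vertices of $B_i$.
\end{lemma}

\begin{proof}
By repeating a triple $(a_i,A_i,B_i)$ if necessary, we may take the index set to be $\{1,\dots,j\}$. Our items are the $k$ connectors, together with the sets $\{v\}$ for the vertices $v\in O$ that lie in none of them. Start from $x_{U,i}=1/j$, and apply Lemma~\ref{lem:round} to the $3j$ functions
\[
\sum_{U\text{ one of the $k$ connectors}}x_{U,i},\qquad \sum_U|U\cap A_i|\,x_{U,i},\qquad \sum_U|U\cap B_i|\,x_{U,i}\qquad(1\le i\le j).
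\]
Each of them has value at least $k/j$. Afterwards at most $3j$ items are divided, so at least $\lceil k/j\rceil-3j=h+1$ connectors are given to each $i$.

Now break every divided item into its single vertices, each of which inherits the values $x_{U,i}$ of the item. Apply Lemma~\ref{lem:round} to these vertices only, preserving their contributions to the $2j$ functions that involve the sets $A_i$ and $B_i$. At most $2j$ vertices remain divided. Let $O_i$ be the set of all vertices other than $a_i$ that have been given to $i$, either alone or as part of an item. The sets $O_1,\dots,O_j$ are disjoint. Each $O_i$ contains at least $h$ of the connectors, and
\[
|A_i\cap O_i|,\ |B_i\cap O_i|\ \ge\ k/j-2j\ \ge\ h.
\]

Any set of fewer than $h$ vertices misses some $u\in A_i\cap O_i$, some $v\in B_i\cap O_i$ and some connector $T\subseteq O_i$. Since $u$ and $v$ have neighbours in $I$, the graph $L(I,O_i)$ has a $u$--$v$ path inside $T\cup\{u,v\}$. So by Menger's theorem, $L(I,O_i)$ has $h$ disjoint paths from $A_i\cap O_i$ to $B_i\cap O_i$. All $jh$ paths found in this way are vertex-disjoint, and their lifts are as required.
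\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We run one argument with two choices of parameters. The number $j\in\{3,4\}$ is the number of branch vertices gained in each step of the induction. The choice $j=3$ works for all graphs, and the choice $j=4$ gives the better bound for $\alpha=3$. \emph{When $j=4$, all graphs in this section are assumed to have independence number at most $3$.} Put
\[
\begin{array}{lll}
g(s)=s-1\quad(s\ge 1), & \qquad\kappa_t=3t/5+32, & \qquad\text{if } j=3;\\[3pt]
g(1)=g(2)=0,\quad g(3)=1, & \qquad\kappa_t=4t/5+56, & \qquad\text{if } j=4.
\end{array}
\]
For an integer $w\ge 0$ and a real $\kappa\ge 0$, we call a nonempty graph $H$ \emph{$(w,\kappa)$-large} if
\[
|V(H)|>w\,\alpha(H)+\kappa\, g(\alpha(H)).
\]
Note that the right-hand side is nondecreasing in $\alpha(H)$. We call $H$ \emph{$(w,\kappa)$-critical} if it is $(w,\kappa)$-large and none of its proper induced subgraphs is. Every large graph has a critical induced subgraph.

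We begin with two elementary lemmas.

\begin{lemma}\label{lem:small}
Let $w\ge 1$ and $\kappa\ge 3w/5+30$. Every $(w,\kappa)$-large graph $H$ with $\alpha(H)\le 2$ contains an immersion of $K_{w+1}$. If $j=3$, it contains an odd $3$-immersion of $K_{w+1}$.
\end{lemma}

\begin{proof}
If $\alpha(H)=1$, then $H$ is a clique on more than $w$ vertices. Let $\alpha(H)=2$. If $j=4$, then $|V(H)|>2w$, so $\chi(H)\ge w+1$ and Theorem~\ref{thm:two} applies. If $j=3$, then $|V(H)|>13w/5+30$, and the case $\alpha=2$ of Theorem~\ref{thm:bus} applies. (Here the bound $2\lfloor n/5\rfloor$ of~\cite{GLW19} is already enough for the first assertion.)
\end{proof}

\begin{lemma}\label{lem:crit}
Let $H$ be $(w,\kappa)$-critical with $\alpha(H)\ge 3$, let $I$ be a maximum independent set of $H$, and let $k=\lfloor\kappa\rfloor$. Then the following hold.
\begin{enumerate}[(a)]
\item Every vertex of $I$ has degree at least $w+k$.
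\item Each partition of $I$ into $r$ parts is crossed by at least $(r-1)k$ vertices. This holds for all $r$ if $j=3$, and for $r=2$ if $j=4$.
\item There are $k$ disjoint connectors for $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varnothing\ne J\subsetneq I$, put $U(J)=J\cup P(J)$. There are no edges between $U(J)$ and $I\setminus J$. As $I$ is maximum, it follows that $\alpha(H[U(J)])\le|J|$. Since $H$ is critical,
\begin{equation}\label{eq:piece}
|U(J)|\le w|J|+\kappa\, g(|J|).
\end{equation}

For $a\in I$, the complement of $U(I\setminus\{a\})$ is $N(a)\cup\{a\}$. By~\eqref{eq:piece} this set has more than $w+\kappa$ vertices, which gives (a).

Let $J_1,\dots,J_r$ be a partition of $I$ with $r\ge 2$. The vertices crossing it are those outside $U(J_1)\cup\dots\cup U(J_r)$. By~\eqref{eq:piece} there are more than $\kappa\bigl(g(|I|)-\sum_i g(|J_i|)\bigr)$ of them. In the cases listed in (b), this quantity is $(r-1)\kappa$.

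For $j=3$, (c) follows from (b) and Theorem~\ref{thm:fkk}. Let $j=4$ and $I=\{x_1,x_2,x_3\}$. Let $p$ be the number of vertices adjacent to all of $I$. Let $e_i$ be the number of vertices whose neighbourhood in $I$ is exactly $I\setminus\{x_i\}$, and put $e=e_1+e_2+e_3$ and $u=\sum_i|U(\{x_i\})|$. Summing~\eqref{eq:piece} over the three two-element subsets of $I$ gives $2u+e\le 6w$. Hence
\[
3w+\kappa<|V(H)|=u+e+p\le 3w+e/2+p,
\]
and so $p+\lfloor e/2\rfloor\ge k$. By (b), also $p+e-e_i=|C(\{x_i\})|\ge k$ for each $i$. A vertex adjacent to all of $I$ forms a connector by itself. So does any pair of vertices counted by two different $e_i$, and there are $\min\{\lfloor e/2\rfloor,\,e-\max_i e_i\}$ disjoint such pairs. Together these give at least $k$ disjoint connectors.
\end{proof}

We will deduce Theorem~\ref{thm:main} and Remark~\ref{rem:odd} from the next result.

\begin{theorem}\label{thm:tech}
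Let $j\in\{3,4\}$ and $t\ge 1$. Every $(t-1,\kappa_t)$-large graph $G$ contains an immersion of $K_t$. If $j=3$, it contains an odd $(2\alpha(G)+1)$-immersion of $K_t$.
\end{theorem}

\begin{proof}
We use induction on $t$. Since $|V(G)|>(t-1)\alpha(G)$, we have $\chi(G)\ge t$. For $t\le 2$ there is nothing more to prove. For $t=3$, take three consecutive vertices on a shortest odd cycle. This cycle is induced, so its length is at most $2\alpha(G)+1$. For $t=j=4$, the graph $G$ contains a subdivision of $K_4$ by a theorem of Dirac~\cite{D52}. So let $t>j$, and put
\[
\kappa=\kappa_{t-j},\qquad k=\lfloor\kappa\rfloor,\qquad h=\lceil k/j\rceil-3j-1.
\]
As $5\kappa$ is an integer, $k\ge\kappa-4/5$. For both values of $j$ this gives
\begin{equation}\label{eq:k}
k\ \ge\ \frac{j(t-1)}5+3j^2+j,\qquad\text{and hence}\qquad h\ \ge\ \frac{t-1}{5}.
\end{equation}
In particular $\kappa_t\ge\kappa\ge 3(t-1)/5+30$, so Lemma~\ref{lem:small} can be used with $\kappa$ or $\kappa_t$ whenever $1\le w\le t-1$.

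We first set aside the independent set that will be shared. Let $G^*$ be a $(t-1,\kappa_t)$-critical induced subgraph of $G$. By Lemma~\ref{lem:small} we may assume that $s:=\alpha(G^*)\ge 3$. Let $D$ be a maximum independent set of $G^*$. By Lemma~\ref{lem:crit}(c),
\begin{equation}\label{eq:D}
\text{$G^*$ has $k$ disjoint connectors for $D$.}
\end{equation}
We have $(\kappa_t-\kappa)g(s)\ge s$. Indeed, this reads $\frac95(s-1)\ge s$ if $j=3$, and $\frac{16}5\ge 3$ if $j=4$. Consequently $G^*-D$ has more than $(t-1)s+\kappa g(s)$ vertices, and so it is $(t-1,\kappa)$-large.

Next we define graphs $G_t\supseteq G_{t-1}\supseteq\cdots$, where $G_\ell$ is $(\ell-1,\kappa)$-critical. Let $G_t$ be a $(t-1,\kappa)$-critical induced subgraph of $G^*-D$. Given $G_\ell$, we stop if $\ell=t-j$ or $\alpha(G_\ell)\le 2$. Otherwise let $I_\ell$ be a maximum independent set of $G_\ell$. Then $G_\ell-I_\ell$ is $(\ell-2,\kappa)$-large, and we let $G_{\ell-1}$ be an $(\ell-2,\kappa)$-critical induced subgraph of it.

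Let $\ell_0$ be the index at which we stop. Then $G_{\ell_0}$ contains an immersion of $K_{\ell_0}$: this follows from the induction hypothesis if $\ell_0=t-j$, and from Lemma~\ref{lem:small} otherwise. If $j=3$, we take it to be an odd $(2\alpha(G)+1)$-immersion. Let $M_{\ell_0}$ be its set of branch vertices.

We now choose the remaining branch vertices, for $\ell=\ell_0+1,\dots,t$ in turn. Suppose we have a set $M_{\ell-1}\subseteq V(G_{\ell-1})$ of size $\ell-1$. Consider the setting of Section~\ref{sec:cuts} with
\[
H=G_\ell,\qquad I=I_\ell,\qquad M=M_{\ell-1},\qquad m=\ell-1.
\]
By~\eqref{eq:k} and Lemma~\ref{lem:crit}(b), condition (P1) holds if $j=3$, and (P2) holds if $j=4$. If $k\ge\ell-1$, we let $a_\ell$ be any vertex of $I_\ell$ and put $Y_\ell=\varnothing$. If $k<\ell-1$, we call $\ell$ \emph{deficient}, and we take $a_\ell\in I_\ell$ and $B_\ell\subseteq M_{\ell-1}$ from Lemma~\ref{lem:root}(b). In both cases $a_\ell$ has degree at least $m+k$ in $G_\ell$, by Lemma~\ref{lem:crit}(a). Let $A_\ell\subseteq N_{G_\ell}(a_\ell)$ be the set given by Lemma~\ref{lem:fan}, and put $M_\ell=M_{\ell-1}\cup\{a_\ell\}$.

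It remains to join each $a_\ell$ to all of $M_{\ell-1}$. There are at most $j$ deficient indices $\ell$. For each of them, $A_\ell$ and $B_\ell$ are subsets of $V(G^*)\setminus(D\cup\{a_\ell\})$ of size at least $k$. By~\eqref{eq:D} we can apply Lemma~\ref{lem:share} to these triples $(a_\ell,A_\ell,B_\ell)$, with $H=G^*$ and $I=D$. For each deficient $\ell$ we get $h$ paths that avoid $a_\ell$ and run from distinct vertices of $A_\ell$ to distinct vertices of $B_\ell$. Let $Y_\ell\subseteq B_\ell$ be the set of their last vertices. Extending each of these paths by the edge from $a_\ell$ to its first vertex, we join $a_\ell$ to every vertex of $Y_\ell$.

For deficient $\ell$ we have $|Y_\ell|=h\ge(\ell-1)/5$ by~\eqref{eq:k}. So by Lemma~\ref{lem:root}, the set $Y_\ell$ is sufficient for $a_\ell$, whether or not $\ell$ is deficient. Lemma~\ref{lem:fan} therefore joins $a_\ell$ to every vertex of $M_{\ell-1}\setminus Y_\ell$ by edge-disjoint paths of $G_\ell$. Every edge of these paths meets $I_\ell$, and none of these edges lies between $a_\ell$ and $A_\ell$.

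Every two vertices of $M_t$ are now joined by a path. Each edge we have used belongs to one of the following sets:
\begin{itemize}\itemsep -2pt
\item the edges of $G_{\ell_0}$;
\item for some $\ell>\ell_0$, the edges of $G_\ell$ that meet $I_\ell$;
\item the edges of $G^*$ that meet $D$.
\end{itemize}
These sets are pairwise disjoint, because $G_{\ell-1}\subseteq G_\ell-I_\ell$ and $G_t\subseteq G^*-D$. Within each set, no edge is used twice. For the first set this holds because we started from an immersion, and for the last it holds by Lemma~\ref{lem:share}. For the others it holds by Lemma~\ref{lem:fan}, since the extending edges go from $a_\ell$ to distinct vertices of $A_\ell$. So we have an immersion of $K_t$ with branch vertices $M_t$.

Finally, the paths from Lemma~\ref{lem:fan} have odd length at most $2\alpha(G)-1$. The paths from Lemma~\ref{lem:share} have even length at most $2\alpha(G)$, and each of them was extended by one edge. This proves the assertion for $j=3$.
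\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:odd}]
Let $G$ have $n$ vertices and independence number $\alpha\ge3$. First take $j=3$ and $t=\bigl\lfloor\frac{n}{1.6\alpha-0.6}\bigr\rfloor-20$. We may assume that $t\ge 1$. Then
\[
n\ \ge\ (1.6\alpha-0.6)t+32\alpha-12\ >\ (1.6\alpha-0.6)t+31\alpha-32\ =\ (t-1)\alpha+\kappa_t(\alpha-1).
\]
So $G$ is $(t-1,\kappa_t)$-large. Theorem~\ref{thm:tech} gives Remark~\ref{rem:odd}, and hence Theorem~\ref{thm:main} for $\alpha\ge4$.

If $\alpha=3$, take $j=4$ and $t=\lfloor n/3.8\rfloor-20$, and again assume that $t\ge 1$. Then
\[
n\ \ge\ 3.8t+76\ >\ 3.8t+53\ =\ 3(t-1)+\kappa_t,
\]
so Theorem~\ref{thm:tech} gives an immersion of $K_t$.
\end{proof}

\end{document}
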